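\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Repf}{Repf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\oX}{\overline{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Regular singularities and tameness via Frobenius]
{Regular singularities and tameness via Frobenius:
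a short proof of Kindler's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kindler proved that a stratified bundle on a smooth variety over an
algebraically closed field of characteristic $p>0$ is regular singular with
finite monodromy exactly when some tame covering trivializes it. We give a
short proof, valid in every dimension. Taking $p$-power roots turns a
logarithmic lattice into derivations of the residue fields at the boundary,
and these derivations rule out wild ramification. No theory of exponents is
needed.
\end{abstract}
\maketitle

\section{Introduction}

Over the complex numbers, every finite \'etale covering $f:Y\to X$ of smooth
varieties gives a regular singular connection $f_*\cO_Y$. In characteristic
$p>0$ the role of flat connections is played by \emph{stratified bundles},
that is, by $\cO_X$-coherent modules over the full ring $\sD_{X/k}$ of
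differential operators. Here $f_*\cO_Y$ can fail to be regular singular, and
Kindler showed that wild ramification is exactly the obstruction. The purpose
of this article is to give a simpler proof of his result.

\begin{Theorem}[{\cite[Thm.~1.1]{Kin}}]\label{thm:intro}
Let $X$ be a smooth connected variety over an algebraically closed field $k$
of characteristic $p>0$, and let $x\in X(k)$. The stratified bundles on $X$
which are regular singular and have finite monodromy at $x$ are precisely
those which become trivial on a finite \'etale tame covering of $X$.
\end{Theorem}

The definitions, recalled below, are those of \cite{Kin}. In particular, $X$
need not have a good compactification. We also recover the version of the
theorem for a fixed partial compactification (Theorem~\ref{thm:fixed}) and
the two consequences \cite[Cor.~1.2, 1.3]{Kin}.

\begin{Corollary}\label{cor:reps}
The fiber at $x$ identifies the category of regular singular stratified
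bundles with finite monodromy with the category of continuous representations
of $\pi_1^{\mathrm{tame}}(X,x)$ on finite dimensional discrete $k$-vector
spaces.
\end{Corollary}

\begin{Corollary}\label{cor:curves}
For a stratified bundle with finite monodromy, regular singularity can be
tested on the smooth curves mapping to $X$.
\end{Corollary}

We first compare the proofs. The main difficulty is to show that $f$ is tame
if $f_*\cO_Y$ is regular singular. Kindler starts from Gieseker's $p$-adic
exponents \cite[\S3]{Gie}. He shows that they are well defined modulo $\Z$,
computes their pullbacks, constructs logarithmic extensions with prescribed
exponents, and proves by iterated Cartier descent that bundles with vanishing
exponents extend over the boundary. He then passes to a Kummer covering and
uses the invariance of monodromy under restriction to open subsets
\cite[\S\S2--6]{Kin}. For curves one can instead use the classification of
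regular singular objects over $k((t))$ (\cite[Thm.~3.3]{Gie},
\cite[Prop.~6.1]{MvdP}); see \cite{KinLG} and \cite[\S3]{vdP}. A recent
result of Zhang \cite{Zha} is related, but its criterion is extendability to
a root stack rather than regular singularity. We know of no earlier proof of
Theorem~\ref{thm:intro} in all dimensions other than Kindler's.

We replace all of these steps by one identity. For a coordinate $t$, the
operators $\delta^{(m)}=t^m\partial_t^{(m)}$ satisfy
\[
  (\delta^{(1)}b)^q=\delta^{(q)}(b^q)\qquad\text{for every power $q$ of $p$.}
\]
If $b\in k(Y)$ is integral along the boundary, regular singularity bounds the
poles of the right hand side independently of $q$. So $\delta^{(1)}b$ has no
pole. In the same way $\delta^{(1)}$ descends to the residue fields, and
tameness follows in a few lines. The converse is a computation with a
$p$-basis.

Several ingredients have precedents. The passage from a lattice to the
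integral closure is a variant of Seidenberg's theorem that Hasse--Schmidt
derivations preserve complete integral closures \cite{Sei}. The lifting of
logarithmic derivations along tame extensions goes back to Zariski; see
K\"allstr\"om \cite{Kal}. The detection of tameness by logarithmic derivations
is an elementary form of the known relation between tame and log \'etale
coverings \cite[\S10]{Kat}. What we add is the observation that the identity
above reduces Kindler's theorem to this first order statement. None of these
results is used as an input. The proof of Theorem~\ref{thm:intro} relies only
on the Tannakian formalism recalled in Section~\ref{sec:mon} and on textbook
algebra and geometry.

Section~\ref{sec:mon} attaches a covering to a bundle with finite monodromy,
and Section~\ref{sec:log} sets up the logarithmic operators. The main argument
is in Section~\ref{sec:fixed}, for a fixed boundary. In
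Section~\ref{sec:general} we let the boundary vary and deduce the statements
above.

\medskip
\noindent\emph{Notation:} Throughout, $k$, $X$ and $x$ are as in
Theorem~\ref{thm:intro}, $n=\dim X$ and $K=k(X)$. Varieties are separated and
of finite type, and a \emph{covering} is a finite \'etale surjection. The
letter $q$ always denotes a power of $p$. \emph{Coordinates} are functions
$t_1,\dots,t_n$ defining an \'etale map to $\mathbb{A}^n_k$, and
$t^a=t_1^{a_1}\cdots t_n^{a_n}$. The generic fiber of a sheaf $E$ on $X$ is
written $E_K$.

\section{Stratified Algebras and Finite Monodromy}\label{sec:mon}

Stratified bundles are locally free \cite[2.17]{BO}. With the
\emph{horizontal}, i.e.\ $\sD_{X/k}$-linear, maps they form a Tannakian
category $\Strat(X)$ over $k$, with fiber functor $E\mapsto E|_x$
\cite[VI.1]{Saa}. An object is \emph{trivial} if it is isomorphic to some
$\cO_X^r$. Let $\langle E\rangle_\otimes$ be the full subcategory generated by
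$E$ under sums, tensor products, duals and subquotients. By Tannaka duality
\cite[2.11, 2.20]{DM}, the fiber functor identifies it with the category
$\Repf_kG$ of finite dimensional representations of a closed subgroup scheme
$G\subseteq\GL(E|_x)$. One says that $E$ has \emph{finite monodromy at $x$} if
$G$ is finite over $k$.

In local coordinates, $\sD_{X/k}$ has the $\cO_X$-basis
$\partial_1^{(a_1)}\cdots\partial_n^{(a_n)}$, where
\[
  T_i=\sum_{m\ge0}\partial_i^{(m)}z^m:\ \cO_X\longrightarrow\cO_X[[z]]
\]
is the unique $k$-algebra homomorphism which is the identity modulo $z$, sends
$t_i$ to $t_i+z$, and fixes the other $t_j$. The action on tensor products is
given by the Leibniz rule
$\partial_i^{(m)}(s\otimes s')=\sum_l\partial_i^{(l)}s\otimes\partial_i^{(m-l)}s'$.
So for every commutative algebra $\cA$ in $\Strat(X)$, the map
$T_i:\cA\to\cA[[z]]$ is a ring homomorphism. Comparing coefficients in
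$T_i(b^q)=T_i(b)^q$ gives
\begin{equation}\label{eq:frob}
  \partial_i^{(qm)}(b^q)=(\partial_i^{(m)}b)^q,
  \qquad\qquad
  \partial_i^{(l)}(b^q)=0\quad\text{if }q\nmid l.
\end{equation}

If $f:Y\to X$ is a covering, then coordinates on $X$ are coordinates on $Y$.
This makes the $\cO_X$-algebra $f_*\cO_Y$ an algebra in $\Strat(X)$, and by
the uniqueness of $T_i$ on $Y$ there is no other such structure. A
trivialization of $f^*E$ is the same as a horizontal $f_*\cO_Y$-linear
isomorphism $E\otimes f_*\cO_Y\cong(f_*\cO_Y)^r$. In particular, it embeds $E$
horizontally into $(f_*\cO_Y)^r$.

\begin{Remark}\label{rem:fields}
We need two facts of field theory (see \cite[\S\S25--26]{Mat}). Let $F/k$ be
finitely generated of transcendence degree $d$, and let $s_1,\dots,s_d\in F$.
\begin{enumerate}
\item If $F$ has $k$-derivations $\theta_1,\dots,\theta_d$ such that the
matrix $(\theta_is_j)$ is invertible, then $F/k(s_1,\dots,s_d)$ is finite and
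separable. Indeed, $\dim_F\Omega_{F/k}=d$ because $k$ is perfect, so the
$ds_j$ form a basis and $\Omega_{F/k(s_1,\dots,s_d)}=0$.
\item If $F/k(s_1,\dots,s_d)$ is finite and separable, then the monomials
$s^a$ with $0\le a_j<q$ form a basis of $F$ over $F^q$.
\end{enumerate}
\end{Remark}

\begin{Definition}
A covering $f:Y\to X$ is \emph{adapted} to $E\in\Strat(X)$ if $Y$ is
connected, $f^*E$ is trivial, and $f_*\cO_Y$ is a quotient in $\Strat(X)$ of a
finite direct sum of tensor powers $E^{\otimes j}$, $j\ge0$.
\end{Definition}

The next proposition is known (\cite{dS}, \cite[\S2]{Kin}), and the
construction is Nori's \cite{Nor}. To avoid dos Santos' theorem on the
smoothness of monodromy groups, we check \'etaleness directly. As in
Picard--Vessiot theory \cite{MvdP}, the point is that a differentially simple
algebra is reduced.

\begin{Proposition}\label{prop:cover}
Let $E$ be a stratified bundle on $X$.
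\begin{enumerate}
\item If $E$ has finite monodromy at $x$, then some covering is adapted to $E$.
\item If some covering trivializes $E$, then $E$ has finite monodromy at $x$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Put $V=E|_x$ and $r=\dim V$. Right translation makes $R=\cO(G)$ a
commutative algebra in $\Repf_kG$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item There is an $R$-linear equivariant isomorphism $V\otimes R\cong R^r$. It
sends a function $\varphi:G\to V$ to the function $g\mapsto g\varphi(g)$.
\item $R$ is a quotient of a finite sum of tensor powers of $V$. Indeed, the
matrix coefficients give an equivariant map $V^r\to R$. Its image generates
the algebra $R$, since $\dim_kR<\infty$ makes $\det^{-1}$ a polynomial in
$\det$.
\item The only $G$-stable ideals of $R$ are $0$ and $R$, since $G$ acts
transitively on itself.
\end{enumerate}
The algebra $\cA$ in $\langle E\rangle_\otimes$ corresponding to $R$ has the
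same properties in $\Strat(X)$, with $E$ in place of $V$. By (i) and (ii), it
remains to show that the finite locally free $X$-scheme $Y=\Spec\cA$ is
\'etale and connected.

By \eqref{eq:frob}, $b^q=0$ implies $(\partial_i^{(m)}b)^q=0$. So the
nilradical of $\cA$ is $\sD_{X/k}$-stable, and it vanishes by (iii). Hence
$\cA_K$ is a product of finite field extensions of $K$. The derivations
$\partial_i^{(1)}$ act on each factor, so each factor is separable over $K$ by
Remark~\ref{rem:fields}(a). Thus the trace form $\cA\to\cA^\vee$ is
generically bijective. It is horizontal, being built from multiplication and
duality, so its kernel and cokernel are locally free and therefore zero. Hence
$Y$ is \'etale over $X$. The ideal of a connected component of $Y$ is
$\sD_{X/k}$-stable, so $Y$ is connected by (iii).

(b) We may take the covering $f:Y\to X$ to be connected and Galois, with group
$\Gamma$. The trivial objects of $\Strat(Y)$ are closed under subquotients,
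and their category is equivalent to that of finite dimensional $k$-vector
spaces. So the full subcategory $\mathcal{C}_f\subseteq\Strat(X)$ of objects
trivialized by $f$ contains $\langle E\rangle_\otimes$, and Galois descent
gives a tensor equivalence
\begin{equation}\label{eq:descent}
  \mathcal{C}_f\xrightarrow{\ \sim\ }\Repf_k\Gamma,\qquad
  E'\longmapsto\operatorname{Hom}_{\Strat(Y)}(\cO_Y,f^*E').
\end{equation}
Evaluation at a point of $Y$ over $x$ identifies this vector space with
$E'|_x$. Hence $G$ is the image of $\Gamma$ in $\GL(E|_x)$.
\end{proof}

\section{Logarithmic Operators and Stable Lattices}\label{sec:log}

\begin{Definition}[{\cite[\S3]{Gie}, \cite[\S\S3--4]{Kin}}]
A \emph{good partial compactification} of $X$ is an open immersion
$j:X\hookrightarrow\oX$ into a smooth variety such that $D=\oX\setminus X$ is
a strict normal crossings divisor. The subring
$\sD_{\oX/k}(\log D)\subseteq\sD_{\oX/k}$ consists of the operators preserving
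every power of the ideal of $D$. A stratified bundle on $X$ is
\emph{$(X,\oX)$-regular singular} if it is the restriction of a
$\sD_{\oX/k}(\log D)$-module $\overline E$ which is coherent and torsion-free
over $\cO_{\oX}$.
\end{Definition}

Let $\eta$ be a generic point of $D$, and let $A=\cO_{\oX,\eta}\subseteq K$ be
its discrete valuation ring, with residue field $\kappa$. Choose coordinates
near $\eta$ in which $D$ is given by $t_1=0$. Then $t_2,\dots,t_n$ restrict to
coordinates on $D$. So they are units of $A$, and $\kappa$ is finite and
separable over $k(\bar t_2,\dots,\bar t_n)$. For \emph{all} $i$ we put
\[
  \delta_i^{(m)}=t_i^m\partial_i^{(m)},\qquad \delta_i=\delta_i^{(1)}.
\]
These operators again satisfy the Leibniz rule and \eqref{eq:frob}, and
\begin{equation}\label{eq:monomial}
  \delta_i^{(m)}(t^a)=\binom{a_i}{m}t^a\qquad(a\in\Z^n).
\end{equation}
Together with $A$ they generate the stalk $\sD_{\oX/k}(\log D)_\eta$. Indeed,
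they preserve all ideals $t_1^cA$ by the Leibniz rule. Conversely, if
$\sum_ag_a\partial_1^{(a_1)}\cdots\partial_n^{(a_n)}$ preserves these ideals,
then evaluation at $t^a$ and induction on $a_1+\dots+a_n$ give $g_a\in t^aA$.

\begin{Definition}
Let $E\in\Strat(X)$. A \emph{lattice} in $E_K$ is a finitely generated
$A$-submodule which spans $E_K$. It is \emph{stable} if all $\delta_i^{(m)}$
preserve it.
\end{Definition}

\begin{Remark}\label{rem:lattices}
If $E$ is $(X,\oX)$-regular singular, then $\overline E_\eta$ is a stable
lattice. Direct sums of stable lattices are stable, and so are their images
under horizontal surjections. If $M$ and $M'$ are stable, then so are
$M\otimes_AM'$ and $t_1^cM$ for $c\in\Z$, by the Leibniz rule and
\eqref{eq:monomial}.
\end{Remark}

\section{$(X,\oX)$-Regular Singularity and Tame Ramification}\label{sec:fixed}

Recall that a finite separable extension of $K$ is \emph{tamely ramified} over
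a discrete valuation ring of $K$ if, at every prime above it, the ramification
index is prime to $p$ and the residue extension is separable. A covering
$Y\to X$ is \emph{tamely ramified along $D$} if the function fields of the
components of $Y$ are tamely ramified over $\cO_{\oX,\eta}$ for all generic
points $\eta$ of $D$.

\begin{Theorem}[{cf.\ \cite[Thm.~6.1]{Kin}}]\label{thm:fixed}
Fix a good partial compactification $j:X\hookrightarrow\oX$ with boundary $D$.
For $E\in\Strat(X)$ the following are equivalent:
\begin{enumerate}
\item $E$ has finite monodromy at $x$ and is $(X,\oX)$-regular singular.
\item Some covering which is tamely ramified along $D$ trivializes $E$.
\end{enumerate}
In this case every covering adapted to $E$ is tamely ramified along $D$.
\end{Theorem}

Everything rests on a local statement, which takes the place of
\cite[Lemma~6.3]{Kin}.

\begin{Lemma}[Main Lemma]\label{lem:main}
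Let $A$ be as in Section~\ref{sec:log}, let $f:Y\to X$ be a connected
covering, and let $B$ be the integral closure of $A$ in
$L=k(Y)=(f_*\cO_Y)_K$. The following are equivalent:
\begin{enumerate}
\item $L$ is tamely ramified over $A$.
\item $B$ is a stable lattice.
\item $L$ contains a stable lattice.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}, given Lemma~\ref{lem:main}]
Assume (a), and let $f:Y\to X$ be any covering adapted to $E$. One exists by
Proposition~\ref{prop:cover}(a). As $f_*\cO_Y$ is a quotient of a sum of
tensor powers of $E$, Remark~\ref{rem:lattices} provides a stable lattice in
$k(Y)$ at each generic point of $D$. By the Main Lemma, $f$ is tamely ramified
along $D$.

Now let $f:Y\to X$ be as in (b). We may assume that $Y$ is connected. The
monodromy of $E$ is finite by Proposition~\ref{prop:cover}(b). Let
$\cB\subseteq j_*f_*\cO_Y$ be the integral closure of $\cO_{\oX}$ in $k(Y)$.
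It is coherent and restricts to $f_*\cO_Y$ on $X$. By normality, a local
section of $j_*f_*\cO_Y$ lies in $\cB$ as soon as its germs at the generic
points $\eta$ of $D$ do. By the Main Lemma, $\sD_{\oX/k}(\log D)_\eta$
preserves $\cB_\eta$, so $\sD_{\oX/k}(\log D)$ preserves $\cB$. Embed $E$
horizontally into $(f_*\cO_Y)^r$. Then $\overline E=j_*E\cap\cB^r$ is a
coherent, torsion-free $\sD_{\oX/k}(\log D)$-module extending $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Since $L/K$ is separable, $B$ is a semilocal Dedekind domain, finite over $A$.
In particular it is a lattice. For a maximal ideal $\fm$ of $B$, we write
$w:L^\times\twoheadrightarrow\Z$ for the valuation, $e=w(t_1)$ for the
ramification index, and $\lambda$ for the residue field, which is finite over
$\kappa$. The implication (b)$\Rightarrow$(c) is trivial.

\smallskip
(c)$\Rightarrow$(a). Let $M$ be a stable lattice. After multiplying it by a
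power of $t_1$, we have $B\subseteq M\subseteq t_1^{-c}B$ for some $c\ge0$. We
claim that the derivations $\delta_i$ preserve $B$ and its Jacobson radical
$J=\sqrt{t_1B}$. For $b\in B$ and every $q$, \eqref{eq:frob} gives
\[
  (\delta_ib)^q=\delta_i^{(q)}(b^q)\in M\subseteq t_1^{-c}B .
\]
So $w(\delta_ib)\ge-ce/q$ for all $q$ and all $\fm$, whence $\delta_ib\in B$.
If $b\in J$, then for large $q$ the element $b^q$ lies in the stable lattice
$t_1^{c+1}M$. Hence $(\delta_ib)^q\in t_1^{c+1}M\subseteq t_1B$, and
$\delta_ib\in J$. This proves the claim.

Fix $\fm$. By the quotient rule, the $\delta_i$ preserve $B_\fm$ and its
maximal ideal $JB_\fm$, so they induce $k$-derivations $\bar\delta_i$ of
$\lambda$. The matrix $(\bar\delta_i\bar t_j)_{i,j\ge2}$ is diagonal with
nonzero entries $\bar t_2,\dots,\bar t_n$. By Remark~\ref{rem:fields}(a),
$\lambda$ is finite and separable over $k(\bar t_2,\dots,\bar t_n)$, hence
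over $\kappa$. It also follows that $\bar\delta_1=0$, because $\bar\delta_1$
kills $\bar t_2,\dots,\bar t_n$. Now write $t_1=uy^e$ with a unit $u$ and a
uniformizer $y$ of $B_\fm$. If $p$ divided $e$, then $\delta_1t_1=t_1$ would
give $\delta_1u=u$, contradicting $\bar\delta_1=0$.

\smallskip
(a)$\Rightarrow$(b). Let $0\ne b\in B$ and $m\ge0$, and choose $q>m$. By
Remark~\ref{rem:fields}(b) we can write
\[
  b=\sum_{0\le a_1,\dots,a_n<q}g_a^q\,t^a\quad(g_a\in L),
  \qquad\text{and then}\qquad
  \delta_i^{(m)}b=\sum_a\binom{a_i}{m}g_a^q\,t^a
\]
by \eqref{eq:frob} and \eqref{eq:monomial}. So it suffices to show that every
term $g_a^qt^a$ lies in $B$.

Fix $\fm$. A nonzero term has valuation $q\,w(g_a)+ea_1$. Since $p\nmid e$,
this number determines both $a_1$ and $w(g_a)$. Let $S$ be the set of indices
of the terms of least valuation, and pick $a'\in S$. The sum of these terms is
\[
  g_{a'}^q\,t_1^{a'_1}\cdot\sum_{a\in S}(g_a/g_{a'})^q\,t_2^{a_2}\cdots t_n^{a_n},
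  \qquad\text{with }w(g_a/g_{a'})=0 .
\]
The second factor has nonzero residue by Remark~\ref{rem:fields}(b), because
$\lambda$ is separable over $\kappa$ and hence over
$k(\bar t_2,\dots,\bar t_n)$. So the least valuation of a term equals
$w(b)\ge0$. As this holds for every $\fm$, all terms lie in $B$.
\end{proof}

\begin{Remark}
In (c) the operators of higher order cannot be omitted. Take $A=k[t]_{(t)}$
and the wildly ramified extension $y^p-y=t^{-1}$. Then $s=ty$ lies in $J$ and
$\delta_1s=s+1$. So $\delta_1$ preserves the lattice $A[s]$, but not $J$.
\end{Remark}

\section{Regular Singularity and Tameness in General}\label{sec:general}

\begin{Definition}[{\cite[\S7]{Kin}, \cite{KS}}]
A stratified bundle on $X$ is \emph{regular singular} if it is
$(X,\oX)$-regular singular for every good partial compactification. A discrete
valuation ring of $K$ is \emph{geometric} if it is the local ring of a
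codimension one point of an integral variety with function field $K$. A
covering of $X$ is \emph{tame} if the function fields of its components are
tamely ramified over all geometric discrete valuation rings.
\end{Definition}

The following fact is stated in \cite[\S7]{Kin}. We include a proof for
completeness.

\begin{Lemma}\label{lem:val}
A covering of $X$ is tame if and only if it is tamely ramified along the
boundary of every good partial compactification.
\end{Lemma}

\begin{proof}
Only sufficiency needs an argument. Let $A=\cO_{Z,\eta}$ be geometric. If $A$
dominates a local ring of $X$, every covering of $X$ is unramified over $A$.
Otherwise we show that $A$ occurs on the boundary of a good partial
compactification. After shrinking $Z$ around $\eta$, both $Z$ and
$D=\overline{\{\eta\}}$ are smooth, and the birational map to $X$ identifies
$U=Z\setminus D$ with an open subset of $X$. Let $W$ be the closure of the
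diagonal copy of $U$ in $X\times Z$. As $X$ is separated, the image of
$W\setminus U$ in $Z$ is a constructible subset of $D$. It does not contain
$\eta$: the local ring of $W$ at a point over $\eta$ would dominate $A$ inside
$K$, hence equal $A$, and it dominates a local ring of $X$. We may therefore
remove the closure of this image from $Z$ and keep $\eta$. Then $U$ is closed
in $X\times Z$, so the scheme $\oX$ obtained by gluing $X$ and $Z$ along $U$
is separated. It is a good partial compactification with boundary $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $E$ be regular singular with finite monodromy at $x$, and let $f$ be any
covering adapted to $E$. By Theorem~\ref{thm:fixed}, this one covering is
tamely ramified along the boundary of every good partial compactification. So
it is tame by Lemma~\ref{lem:val}, and it trivializes $E$. Conversely, if a
tame covering trivializes $E$, then $E$ has finite monodromy by
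Proposition~\ref{prop:cover}(b) and is regular singular by
Theorem~\ref{thm:fixed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reps}]
The Galois closure of a connected tame covering is tame. So by
Theorem~\ref{thm:intro} the category in question is the filtered union of the
$\mathcal{C}_f$, where $f$ runs through the pointed tame Galois coverings of
$(X,x)$. The inverse limit of their groups is $\pi_1^{\mathrm{tame}}(X,x)$,
and the equivalences \eqref{eq:descent} are compatible as $f$ varies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Let $f:Y\to X$ be adapted to $E$. The proof of Theorem~\ref{thm:intro} shows
that $E$ is regular singular if and only if $f$ is tame. If $\phi:C\to X$ is a
morphism from a smooth connected curve, then every component of $Y\times_XC$
is adapted to $\phi^*E$. So $\phi^*E$ is regular singular if and only if
$Y\times_XC\to C$ is tame. As in \cite[\S8]{Kin}, we conclude with the theorem
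of Kerz and Schmidt \cite[Thm.~4.4]{KS}, which is used only here: a covering
of a smooth variety is tame if and only if all its pullbacks to smooth curves
are tame.
\end{proof}

\end{document}
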